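\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,mathrsfs,parskip}
\usepackage[all,cmtip]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator*{\holim}{holim}
\newcommand{\sm}{\smallsetminus}

\title{Configurations without charts: equivariant scanning and splitting\\ for locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
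\maketitle

\begin{abstract}
Scanning identifies a space of labelled configurations in a manifold with a space of sections, which consequently splits stably. We prove both statements for every locally compact Hausdorff space, with labels in a bundle of connected spaces, and equivariantly for any group of homeomorphisms acting on the bundle. Urysohn functions take the place of tubular neighbourhoods, and a fibrewise mapping cone takes the place of the tangent sphere bundle. The main step is a fibre sequence of configuration spaces for arbitrary open subsets, proved without collars. The result covers ANR homology manifolds as well as infinite dimensional spaces.
\end{abstract}

\section{Introduction}

Labelled configuration spaces have long served as models for function spaces. For a smooth $n$-manifold and a connected pointed space $X$, scanning identifies the configurations labelled in $X$ with the compactly supported sections of a bundle with fibre $\Sigma^nX$. This is due to May \cite{May} and Segal \cite{Seg} for $\mathbb R^n$, to McDuff \cite{McD} and B\"odigheimer \cite{Bod} in general, and to Hesselholt \cite{Hes} for twisted labels. It leads to a stable splitting of the section space \cite{Sna,Bod}. After work of B\"odigheimer and Madsen \cite{BM} on compact Lie groups, Manthorpe and Tillmann \cite[Theorem 4.8]{MT} made scanning and splitting equivariant for the diffeomorphisms of a compact smooth manifold.

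Factorisation homology has widened the setting. Non-abelian Poincar\'e duality \cite{Sal,HA,AF} holds for topological manifolds, naturally in embeddings, and Bandklayder \cite{Ban} has rederived the smooth splitting from it. Ayala, Francis and Tanaka \cite{AFT} extend the duality to conically smooth stratified spaces. These duality theorems allow more general coefficients than ours, but they depend on local models for the underlying space. There are signs that such models should be unnecessary. Verdier duality \cite[Section 5.5.5]{HA} and Petersen's description of the cohomology of configuration spaces \cite{Pet} do not use them. Moreover, Land and Volpe \cite{LV} have recently constructed an unstable tangent spherical fibration for ANR homology manifolds, although such a space need not contain even an embedded $2$-disc \cite{DW}.

\vskip .1in
{\it Contents and results:}

We remove the manifold hypothesis altogether. Let $Z$ be any locally compact Hausdorff space, $V\subset Z$ any open subset and $\pi$ a bundle of path connected pointed spaces over $Z$. Let $G$ be any topological group acting on these data. We construct $G$-equivariant equivalences
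\[
\Gamma_c(Z\sm V)\simeq C(Z,V)\qquad\text{and}\qquad
\Sigma^\infty\Gamma_c(Z\sm V)\simeq\Sigma^\infty\bigvee_{k\ge1}D^k(Z,V);
\]
this is our main result, Theorem \ref{main}. Here $C(Z,V)$ consists of labelled configurations whose particles vanish in $V$, and the $D^k(Z,V)$ are its filtration quotients. When $Z$ is an absolute neighbourhood retract (ANR), $\Gamma_c$ denotes compactly supported sections of an explicit space over $Z$. Its fibre at $z$ models the mapping cone of $Z\sm z\to Z$, smashed with the labels. For other $Z$ the sections are taken near $Z$ in a canonical ambient space.

The main new ingredient is in section 2. We show that $C(U,V)\to C(Z,V)\to C(Z,U)$ is a homotopy fibre sequence for all open sets $V\subset U$; see Theorem \ref{fibre}. The classical proof pushes particles along a collar. We instead cut $Z$ along infinitely many level sets of a function, find the homology of the homotopy fibre by a cofinality argument, and control the fundamental group by a nilpotence lemma. It follows that configurations form a sheaf, generated by configurations of one particle. Section 3 identifies this sheaf with a sheaf of sections; see Theorem \ref{scan}.

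Several ideas are borrowed. Cutting configurations along levels goes back to \cite{Seg}, and the use of sheaves on compact subsets follows Lurie \cite{HTT,HA}. The device of obtaining equivariance by adding a contractible space of choices is from \cite{MT}, and so is the power set map of section 4. Non-equivariantly, the splitting of the configuration space itself was already known in great generality \cite{CMT}. What is new is its identification with a section space, and hence the splitting of that space.

\vskip .1in
{\it Scope and extensions:}

The theorem of \cite{MT} also allows disconnected labels when the pair of manifolds is $0$-connected. For manifolds we retain that case by quoting the classical scanning theorem; see Remark \ref{recover}. The corresponding scanning statement already fails for a tree, by Example \ref{tripod}. We do not know whether it holds for all ANRs without local cut points.

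\section{Configuration spaces and their fibre sequences}

We set up a simplicial model for labelled configurations and show that it satisfies a Mayer--Vietoris condition. Until section \ref{sheaves}, $Z$ may be any completely regular Hausdorff space.

An \emph{equivalence} of spaces or simplicial sets is a weak homotopy equivalence. We often use the small simplices theorem: given an open cover of a space $F$, the inclusion into $\Sing F$ of the union of the singular complexes of its members is an equivalence.

\subsection{The definition with twisted labels}

Let $\pi:Y\to Z$ be a locally trivial bundle of pointed spaces, with well-pointed fibre $X$ and base section $o$. We attach a whisker to each fibre, replacing $Y$ by the subspace $(Y\times0)\cup(o(Z)\times[0,1])$ of $Y\times[0,1]$ and $o$ by $(o,1)$. The notation $Y,X,o$ is kept. Let $N\subset Y$ be the open set on which the whisker coordinate is positive. For $V\subset Z$ open, put
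\[
N_V=N\cup\pi^{-1}(V).
\]

Let $U,V\subset Z$ be open. A \emph{particle} in $U$ is a singular simplex $\sigma:\Delta^q\to\pi^{-1}(U)$. It is \emph{negligible} if its image lies in $N_V$. Two particles $\sigma,\sigma'$ are \emph{disjoint} if $\pi\sigma(u)\ne\pi\sigma'(u)$ for all $u\in\Delta^q$. A $q$-simplex of $C(U,V)$ is a finite set of pairwise disjoint, non-negligible particles in $U$. A simplicial operator acts on each particle, and those which become negligible are discarded. The base-point is the empty set.

The simplicial set $C(U,V)$ depends only on $U$ and $U\cap V$. It is functorial for inclusions in both variables, again by discarding negligible particles. It takes directed unions to colimits because $\Delta^q$ is compact. For disjoint $U,U'$ we have $C(U\sqcup U',V)=C(U,V)\times C(U',V)$.

Let $C^k(U,V)$ consist of the configurations of at most $k$ particles, and let $D^k=C^k/C^{k-1}$. Let $F_k(U)\subset(\pi^{-1}U)^k$ be the space of tuples with distinct images in $Z$. For $I\subset\{1,\dots,k\}$ let $F_k^I(U,V)$ be the open subset where $y_i\in N_V$ for all $i\in I$. Put $\partial_k(U,V)=\bigcup_i\Sing F_k^{\{i\}}(U,V)$. There are pushout squares
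\begin{equation}\label{push}
\vcenter{\xymatrix{
\partial_k(U,V)/\Sigma_k\ar[r]\ar[d]&(\Sing F_k(U))/\Sigma_k\ar[d]\\
C^{k-1}(U,V)\ar[r]&C^k(U,V).}}
\end{equation}
The horizontal maps are injective, $\Sigma_k$ acts freely, and $\partial_k$ is the homotopy colimit of the $\Sing F_k^I$ with $I\neq\emptyset$. Induction on $k$ therefore gives a \emph{comparison principle}: a map of objects built by such squares is an equivalence if it is one on the terms corresponding to $\Sing F_k^I$, for all $k$ and $I$.

\begin{remark}\label{classical}
The usual space $C(M,M_0;\pi)$ of a compact manifold pair is built by the analogous pushouts. Let $Z$ be the interior of $M$, and $V$ its intersection with an open regular neighbourhood of $M_0$. Collapsing the whiskers and the neighbourhood gives a filtered equivalence $|C(Z,V)|\to C(M,M_0;\pi)$.
\end{remark}

\begin{lemma}\label{descent}
Let $0\le k\le\infty$, and write $C^\infty=C$.
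\begin{enumerate}[(i)]
\item (Excision) The map $C^k(U,V)\to C^k(U\cup V,V)$ is an equivalence.
\item (Descent) Let $U_\alpha\subset U$ and $V_\alpha\subset V$ be increasing families of open sets indexed by a poset. Suppose that for every finite $S\subset U$ with at most $k$ elements and every $S'\subset S\cap V$, the subposet $\{\alpha:S\subset U_\alpha,\ S'\subset V_\alpha\}$ has contractible nerve. Then $\hocolim_\alpha C^k(U_\alpha,V_\alpha)\to C^k(U,V)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The open sets $F_j(U)$ and $F_j^{\{i\}}(U\cup V,V)$ cover $F_j(U\cup V)$. So $\Sing F_j(U\cup V)$ is equivalent to the union of $\Sing F_j(U)$ and $\partial_j(U\cup V,V)$, whose intersection is $\partial_j(U,V)$. By \eqref{push}, $C^j(U\cup V,V)$ is then the homotopy pushout of $C^j(U,V)$ and $C^{j-1}(U\cup V,V)$ along $C^{j-1}(U,V)$. Now use induction on $j$.

(ii) We use \cite[Theorem A.3.1]{HA}: if $O_\alpha$ is an increasing family of open subsets of a space $F$, and $\{\alpha:x\in O_\alpha\}$ has contractible nerve for each $x\in F$, then $\hocolim\Sing O_\alpha\to\Sing F$ is an equivalence. A point $(y_i)\in F_j^I(U,V)$ lies in $F_j^I(U_\alpha,V_\alpha)$ exactly when $S=\{\pi y_i\}$ lies in $U_\alpha$ and $S'=\{\pi y_i:i\in I,\ y_i\notin N\}$ lies in $V_\alpha$. The theorem thus applies to every $F_j^I$ with $j\le k$. Homotopy colimits commute with one another, so the comparison principle finishes the proof.
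\end{proof}

\subsection{Nilpotence}

For the rest of section 2 the fibre $X$ is path connected. We need three facts about connected spaces.
\begin{itemize}
\item A space is nilpotent if its fundamental group is nilpotent and acts nilpotently on each homology group of the universal cover \cite[II.2]{HMR}.
\item In a fibre sequence of connected spaces with nilpotent total space, the fibre is nilpotent \cite[II.2]{HMR}.
\item An integral homology isomorphism between nilpotent spaces is an equivalence \cite{Dro}.
\end{itemize}

\begin{lemma}\label{nil}
The simplicial set $C=C(U,V)$ is connected. If no path component of $U$ is a single point, then $C$ is nilpotent.
\end{lemma}

\begin{proof}
The pair $\bigl(F_k(U),\bigcup_iF_k^{\{i\}}(U,\emptyset)\bigr)$ is a bundle of pairs over the ordered configuration space of $U$. Its fibre is the $k$-th power of the $0$-connected pair formed by $X$ and its open whisker, so it is $(k-1)$-connected. The same holds over the open set of configurations meeting $V$. By small simplices and cobase change, $\partial_k(U,\emptyset)\to\partial_k(U,V)$ is therefore $(k-1)$-connected. As $\partial_k(U,\emptyset)\to\Sing F_k(U)$ is $(k-1)$-connected, so is $\partial_k(U,V)\to\Sing F_k(U)$. By \eqref{push} the pair $(C,C^k)$ is $k$-connected for all $k$. In particular $C$ is connected.

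Now $\pi_1C$ is a quotient of the fundamental group of $C^1=\Sing\pi^{-1}U/\Sing(N_V\cap\pi^{-1}U)$. The latter is generated by paths with both ends in $N_V$. Such a path can be prolonged inside $N_V$ until its ends lie on the base section. It is then homotopic to a loop in a fibre followed by a path in the base section. So $\pi_1C$ is generated by \emph{vertical} classes, in which one particle stays over a point $z$ while its label runs through a based loop. The point $z$ can be moved anywhere in its path component of $U$. Under our hypothesis this component is infinite.

Let $g$ be a vertical class at $z$. Adding its particle defines a homotopy
\begin{equation}\label{add}
C(U\sm z,V)\times\Delta^1\longrightarrow C
\end{equation}
from the inclusion to itself, along which the base-point traces out $g$. Any two vertical classes can be placed at different points, so they commute. Hence $\pi_1C$ is abelian.

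Fix $k\ge1$ and vertical classes $g_0,\dots,g_k$, placed at distinct points $z_0,\dots,z_k$. Let $\widetilde C$ be the universal cover and $\widetilde C_i$ the preimage of $C(U\sm z_i,V)$. Put $M_j=\widetilde C_0\cup\dots\cup\widetilde C_j$ and $M_{-1}=\emptyset$. A set of at most $k$ points misses some $z_i$. Descent, applied to the intersections of the sets $U\sm z_i$, thus shows that $\bigcup_iC^k(U\sm z_i,V)\to C^k$ is an equivalence. Since $(C,C^k)$ is $k$-connected, $H_k(M_k)\to H_k(\widetilde C)$ is onto.

The homotopy \eqref{add} for $g_j$ lifts to a homotopy from the inclusion of $\widetilde C_j$ to the restriction of the deck transformation $g_j$. This holds on every component of $\widetilde C_j$, because $C(U\sm z_j,V)$ is connected and $\pi_1C$ is abelian. The added particle avoids the other $z_i$, so we have a homotopy of maps of pairs
\[
(\widetilde C_j,\widetilde C_j\cap M_{j-1})\longrightarrow(\widetilde C,M_{j-1}).
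\]
Consequently $g_j-1:H_k(M_j,M_{j-1})\to H_k(\widetilde C,M_{j-1})$ is zero. So $g_j-1$ carries the image of $H_k(M_j)$ in $H_k(\widetilde C)$ into the image of $H_k(M_{j-1})$. It follows that $(g_0-1)\cdots(g_k-1)$ annihilates $H_k(\widetilde C)$. These products generate the $(k+1)$-st power of the augmentation ideal of $\mathbb Z[\pi_1C]$.
\end{proof}

\subsection{The fibre sequence}

\begin{theorem}\label{fibre}
For all open sets $V\subset U\subset Z$,
\[
C(U,V)\longrightarrow C(Z,V)\longrightarrow C(Z,U)
\]
is a homotopy fibre sequence.
\end{theorem}

\begin{proof}
\emph{Reductions.} Let $Z'$ be the union of those path components of $Z$ which have more than one point. Each of the three terms is the product of the corresponding term for $Z'$ with a weak product of copies of $\Sing X/\Sing(0,1]$. The copies are indexed by the points outside $Z'$ in $U\sm V$, $Z\sm V$ and $Z\sm U$ respectively. On these factors the sequence is a product projection, so we may assume $Z=Z'$. Every point is then the start of a path which leaves it at once. Hence no open subset has a one-point path component, and Lemma \ref{nil} applies to all of them.

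By complete regularity $U$ is a directed union of sets $U_\alpha$ of the form $\{h>0\}$, with $h:Z\to[0,1]$ continuous. Our sequence is the colimit of the sequences for $V\cap U_\alpha\subset U_\alpha$. Filtered colimits preserve homotopy fibre sequences, so we may assume $U=\{h>0\}$.

\emph{Cutting.} Let $\mathbb N=\{1,2,\dots\}$ and $L_n=\{h>1/n\}$. Let $\mathcal P$ be the poset of non-empty finite subsets of $\mathbb N$ under reverse inclusion. The map $m(J)=\min J$ preserves order. For $J\in\mathcal P$ put
\[
Z_J=Z\sm h^{-1}\{1/j:j\in J\}=L_{m(J)}\sqcup R_J,\qquad R_J=Z_J\cap\{h<1/m(J)\}.
\]
Consider the $\mathcal P$-diagrams
\[
C_J=C(Z_J,V)=C(L_{m(J)},V)\times C(R_J,V),\qquad
B_J=C(Z_J,V\cup L_{m(J)})=C(R_J,V).
\]
The natural map $C_J\to B_J$ is the projection. For every $n$, descent gives equivalences
\begin{equation}\label{cuts}
\hocolim_{J\in\mathcal P}C_J\xrightarrow{\ \simeq\ }C(Z,V),\qquad
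\hocolim_{m(J)\ge n}B_J\xrightarrow{\ \simeq\ }B:=C(Z,U).
\end{equation}
Indeed, $S\subset Z_J$ excludes finitely many integers from $J$, while the conditions $m(J)\ge n$ and $S'\subset V\cup L_{m(J)}$ are lower bounds on $m(J)$. So the subposet to be tested consists of all non-empty finite subsets of a cofinite subset of $\mathbb N$. It is closed under unions, hence contractible.

\emph{Homology of the fibre.} Choose a pointed Kan fibration $P\to B$ with $P$ contractible. The homotopy fibre in question is $\Phi=C(Z,V)\times_BP$. Put $P_J=B_J\times_BP$. Pullback along $P\to B$ preserves equivalences and homotopy colimits, so \eqref{cuts} gives
\begin{equation}\label{pulled}
\hocolim_{J\in\mathcal P}\,C_J\times_{B_J}P_J\simeq\Phi,\qquad \hocolim_{m(J)\ge n}P_J\simeq*.
\end{equation}
Let $\mathcal J\to\mathcal P$ be the Grothendieck construction on the categories of simplices of the $P_J$. Its objects are the pairs $(J,\,b:\Delta^q\to P_J)$. Define a functor on $\mathcal J$ by
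\[
\Lambda(J,b)=C_J\times_{B_J}\Delta^q=C(L_{m(J)},V)\times\Delta^q.
\]
A simplicial set over $P_J$ is the homotopy colimit of its pullbacks to the simplices of $P_J$. So \eqref{pulled} says that $\hocolim_{\mathcal J}\Lambda\simeq\Phi$, and that the full subcategory $\{m\ge n\}$ of $\mathcal J$ is contractible for each $n$. The second statement means that $m:\mathcal J\to\mathbb N$ is homotopy cofinal.

Consider a morphism $(J',b')\to(J,b)$. At a vertex of the simplex $b'$, the induced map
\[
C(L_{m(J')},V)\longrightarrow C(L_{m(J)},V)
\]
adds a fixed configuration, which is a vertex of $C(L_{m(J)}\cap R_{J'},V)$. The latter simplicial set is connected, and $L_{m(J)}\cap R_{J'}$ is disjoint from $L_{m(J')}$. Hence this map is homotopic to the inclusion. The functor $H_j\Lambda$ is therefore the pullback along $m$ of the functor $n\mapsto H_jC(L_n,V)$.

By cofinality, the spectral sequence of the homotopy colimit \cite[XII.5.7]{BK} has
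\[
E^2_{ij}=H_i(\mathcal J;H_j\Lambda)=
\begin{cases}\colim_nH_jC(L_n,V)=H_jC(U,V)&\text{if } i=0,\\ 0&\text{if } i>0.\end{cases}
\]
So its edge map is an isomorphism $H_*C(U,V)\to H_*\Phi$. Evaluating on the objects $(\{n\},*)$, with $*$ the base-point of $P_{\{n\}}$, shows that this isomorphism is induced by the canonical map $C(U,V)\to\Phi$.

In particular $\Phi$ is connected. By Lemma \ref{nil}, $C(U,V)$ and $C(Z,V)$ are nilpotent, and hence so is $\Phi$. The homology isomorphism is thus an equivalence.
\end{proof}

\subsection{The sheaf of configurations}\label{sheaves}

From now on $Z$ is locally compact Hausdorff. A \emph{presheaf} is a contravariant functor $\mathcal F$ from the compact subsets of $Z$ to simplicial sets. It is a \emph{sheaf} if $\mathcal F(\emptyset)\simeq*$ and the maps
\[
\mathcal F(K\cup K')\longrightarrow\mathcal F(K)\times^h_{\mathcal F(K\cap K')}\mathcal F(K')
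\]
are equivalences. A map of presheaves is a \emph{local equivalence} if it induces equivalences on derived mapping spaces into all sheaves. Local equivalences include the objectwise equivalences, satisfy two-out-of-three, and are closed under homotopy colimits. By the Yoneda lemma, a local equivalence between sheaves is an objectwise equivalence. The next lemma is standard; compare \cite[Section 6.2.2]{HTT}.

\begin{lemma}\label{local}
Let $\mathcal A\subset\mathcal B$ be presheaves. Suppose that for each simplex $b$ of each $\mathcal B(K)$, the set $K$ is a finite union of compact sets $K_i$ with $b|_{K_i}\in\mathcal A(K_i)$. Then the inclusion is a local equivalence.
\end{lemma}

\begin{proof}
Write $h_K$ for the presheaf represented by $K$. If $K=K_1\cup\dots\cup K_n$, then $\bigcup_ih_{K_i}\to h_K$ is a local equivalence. For $n=0,2$ this is the definition of a sheaf, and the other cases follow by induction.

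A presheaf of sets is the homotopy colimit of the representables mapping to it. So an inclusion of presheaves of sets is a local equivalence if all its pullbacks to representables are. Apply this first to $\bigcup_ih_{K_i}\subset R$, for any $R\subset h_K$ containing this union. It shows that $R\to h_K$ is a local equivalence. Then apply it to $\mathcal A_q\subset\mathcal B_q$, and take the homotopy colimit over $q$.
\end{proof}

Define presheaves $\mathcal C(K)=C(Z,Z\sm K)$ and $\mathcal C^1(K)=C^1(Z,Z\sm K)=\Sing Y/\Sing N_{Z\sm K}$.

\begin{theorem}\label{sheaf}
The presheaf $\mathcal C$ is a sheaf, and $\mathcal C^1\to\mathcal C$ is a local equivalence.
\end{theorem}

\begin{proof}
We have $\mathcal C(\emptyset)=*$. Put $U=Z\sm K$ and $V=Z\sm K'$. By Theorem \ref{fibre}, the homotopy fibres of $C(Z,U\cap V)\to C(Z,U)$ and $C(Z,V)\to C(Z,U\cup V)$ are $C(U,V)$ and $C(U\cup V,V)$. The map between them is an equivalence by excision. As $C(Z,U)$ is connected, $\mathcal C$ is a sheaf.

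Let $\mathcal C'\subset\mathcal C$ consist of the configurations whose particles have pairwise disjoint images in $Z$. A simplex of $F_k^I$ has this property exactly when it lies over a product of $k$ pairwise disjoint open subsets of $Z$. By small simplices and the comparison principle, $\mathcal C'\to\mathcal C$ is an objectwise equivalence. Given a simplex of $\mathcal C'(K)$, cover $K$ by finitely many compact subsets, each meeting the image of at most one particle. Its restrictions to these subsets lie in $\mathcal C^1$. So Lemma \ref{local} applies to $\mathcal C^1\subset\mathcal C'$.
\end{proof}

\section{The scanning map}

We construct a substitute for the tangent sphere bundle, enlarge the configuration space so that it maps equivariantly to the sections, and prove that this map is an equivalence. Connectivity of $X$ is needed only in Theorem \ref{scan}.

\subsection{Section spaces}

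An \emph{ambient space} for $Z$ is a locally compact Hausdorff space $W$ with two properties: it contains $Z$ as a closed subspace, and it admits a closed cofibration into a convex subset $Q$ of a Hausdorff locally convex vector space. There are two canonical choices.
\begin{enumerate}[(i)]
\item If $Z$ is a metrisable ANR, take $W=Z$. Every metric space embeds as a closed subset of a normed space, and a closed inclusion of ANRs is a cofibration \cite{Hu}.
\item For any $Z$, let $W=Q$ be the space of non-zero positive Radon measures on $Z$ of mass at most one, with the weak-$*$ topology of $C_0(Z)^*$. It is convex, and it is the complement of a point in a compact space. The Dirac measures form a closed copy of $Z$.
\end{enumerate}
In both cases every continuous group action on $Z$ extends continuously to $W$.

Let $cY$ be the cone of points $ty$, with $t\in[0,1]$ and $y\in Y$, in which all $0y$ are identified to a point $0$. We give it Milnor's topology: a map to $cY$ is continuous if its coordinate $t$ is continuous and its coordinate $y$ is continuous where $t>0$. Define the open subset
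\[
T=(W\times cY)\sm\{(\pi y,\tfrac12y):y\notin N\},
\]
and regard it as a space over $W$, with base section $0$. For $K\subset Z$ compact, let
\[
T_K=\{c\in cY:K\times c\subset T\}=\{ty:t\ne\tfrac12\text{ or }y\in N_{Z\sm K}\}.
\]
This is the union of the open sets
\begin{equation}\label{cover}
T_K^-=\{ty:t<\tfrac12\text{ or }y\in N_{Z\sm K}\},\qquad
T_K^+=\{ty\neq0:t>\tfrac12\text{ or }y\in N_{Z\sm K}\}.
\end{equation}
The first is contractible, the second deformation retracts to $Y$, and their intersection is $(0,1]\times N_{Z\sm K}$. So $T_K$ is a model for the mapping cone of $N_{Z\sm K}\to Y$. In particular the fibre $T_z$ is equivalent to the smash product of $X$ with the mapping cone of $Z\sm z\to Z$.

For $A\subset Z$ closed, $\Gamma_c(A)$ is the simplicial set of germs along $A$ of compactly supported sections of $T$. Explicitly, a $q$-simplex is represented by a map $s:\Delta^q\times O\to cY$, where $O$ is an open neighbourhood of $A$ in $W$. We require that $(w,s(u,w))\in T$ for all $u,w$, and that $s(u,w)=0$ for $w$ outside a compact subset of $W$. Two maps are identified if they agree near $A$. Since $T$ is open, it is enough to impose the first requirement for $w\in A$. If $A=Z=W$, these are simply the compactly supported sections of $T\to Z$. For $K$ compact we write $\Gamma(K)=\Gamma_c(K)$.

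\begin{lemma}\label{flex}
The restrictions $\Gamma(K)\to\Gamma(K')$ are Kan fibrations, and $\Gamma$ is a sheaf.
\end{lemma}

\begin{proof}
Identify a horn inclusion with $H\times0\subset H\times[0,1]$. A lifting problem consists of families of sections $s$ on $H\times O$ and $s'$ on $H\times[0,1]\times O'$, agreeing on $H\times0\times O'$. Here $O'\subset O$ are neighbourhoods of $K'$ and $K$. Choose $\lambda:W\to[0,1]$ with compact support in $O'$ and equal to $1$ near $K'$. A lift sends $(u,r,w)$ to $s'(u,\lambda(w)r,w)$ if $w\in O'$, and to $s(u,w)$ otherwise.

Germs along compact sets glue, so the Mayer--Vietoris squares of $\Gamma$ are pullbacks along Kan fibrations. Finally $\Gamma(\emptyset)=*$.
\end{proof}

Let $\mathcal T(K)=\Sing T_K$. Taking constant sections defines a map $\mathcal T\to\Gamma$.

\begin{lemma}\label{const}
The map $\mathcal T\to\Gamma$ is a local equivalence. It is an equivalence when $K$ is a point.
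\end{lemma}

\begin{proof}
Let $\Map(Q,cY)$ be the simplicial set of maps $s:\Delta^q\times Q\to cY$. Let $\mathcal B(K)$ consist of those with $(z,s(u,z))\in T$ for all $u$ and all $z\in K$. Let $\mathcal A(K)$ consist of those which send $\Delta^q\times\conv K$ into $T_K$. These are presheaves, and our map factors as
\[
\mathcal T\subset\mathcal A\subset\mathcal B\longrightarrow\Gamma.
\]

The first inclusion is an objectwise equivalence. Indeed, choose $w_0\in K$, or any $w_0\in Q$ if $K$ is empty. Then $s(u,(1-r)w+rw_0)$ deforms $\mathcal A(K)$ onto the constant maps.

The second inclusion is an equality when $K$ is a point. In general, let $s$ be a simplex of $\mathcal B(K)$. The set of $(u,z,w)\in\Delta^q\times K\times Q$ with $(z,s(u,w))\in T$ is open, and contains the compact set on which $w=z$. So it contains all triples with $w-z\in O$, for some convex neighbourhood $O$ of the origin. Cover $K$ by finitely many compact subsets $K_i$ with $K_i-K_i\subset O$. Then $\conv K_i-K_i\subset O$, so $s\in\mathcal A(K_i)$. By Lemma \ref{local}, $\mathcal A\subset\mathcal B$ is a local equivalence.

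The last map is a pullback of the composite
\[
\Map(Q,cY)\longrightarrow\Map(W,cY)\longrightarrow\{\text{germs along $K$ of maps }W\to cY\}.
\]
The first arrow is a Kan fibration because $W\subset Q$ is a cofibration. The second is one by the formula in Lemma \ref{flex}. All three terms are contractible, by scaling the cone. Hence $\mathcal B(K)\to\Gamma(K)$ is a trivial fibration.
\end{proof}

\subsection{Urysohn configurations}

Fix an open set $V\subset Z$. A \emph{bump} is a particle $\sigma:\Delta^q\to Y$ together with a continuous function $\phi:\Delta^q\times W\to[0,1]$ such that
\begin{equation}\label{bump}
\phi(u,\pi\sigma(u))>\tfrac12\quad\text{whenever }\sigma(u)\notin N_V.
\end{equation}
Two bumps are \emph{disjoint} if their particles are disjoint and the product of their functions is zero. A $q$-simplex of $\bar E(V)$ is a finite set of pairwise disjoint bumps with $\phi\not\equiv0$. Simplicial operators discard the bumps whose function becomes identically zero.

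For $O\subset W$ open, let $E(O,V)\subset\bar E(V)$ be given by requiring that the particles lie in $O\cap Z$ and the functions have compact support in $\Delta^q\times O$. A bump with $\phi\equiv0$ has a negligible particle. So forgetting the functions and discarding negligible particles defines a simplicial map $p$.

\begin{proposition}\label{forget}
The maps $p:\bar E(V)\to C(Z,V)$ and $p:E(O,V)\to C(O\cap Z,V)$ are equivalences.
\end{proposition}

\begin{proof}
We treat the second map; for the first, take $O=W$ and ignore supports. The source is built by pushouts like \eqref{push}. The role of $\Sing F_k^I$ is played by the Kan complex $\widehat F_k^I$ of $k$-tuples of pairwise disjoint bumps with $\phi_i\equiv0$ for $i\in I$. By the comparison principle it suffices to show that $\widehat F_k^I\to\Sing F_k^I(O\cap Z,V)$ is an equivalence.

Take a $q$-simplex $(\sigma_i)$ of the target and a lift $(\phi_i)$ of its boundary. The graphs of the $\pi\sigma_i$ are disjoint compact subsets of $\Delta^q\times O$. For $i\notin I$ choose functions $\psi_i$ equal to $1$ on these graphs, with disjoint compact supports in $\Delta^q\times O$. Put $\psi_i=0$ for $i\in I$. This lifts the simplex.

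Both $(\phi_i)$ and $(\psi_i)$ take values in the metric tree of points $a\in[0,1]^k$ with at most one non-zero coordinate. The subsets $\{a_i>\frac12\}$, $\{a_i=0\}$ and $\{0\}$ of this tree are geodesically convex. Interpolating along geodesics therefore preserves \eqref{bump}, the vanishing conditions and compactness of supports. So the two lifts of the boundary are fibrewise homotopic, as required.
\end{proof}

\subsection{Equivariance and homotopy equivalence}

The \emph{scanning map} sends a configuration of bumps $(\sigma_i,\phi_i)$ to
\[
(u,w)\longmapsto
\begin{cases}\phi_i(u,w)\,\sigma_i(u)\in cY&\text{if }\phi_i(u,w)>0,\\ 0&\text{if }\phi_i(u,w)=0\text{ for all }i.\end{cases}
\]
This is continuous for Milnor's topology. By \eqref{bump} it is a section of $T$ along $Z\sm V$. We obtain maps
\[
\gamma:E(W,V)\longrightarrow\Gamma_c(Z\sm V)\qquad\text{and}\qquad\gamma:\mathcal E(K):=\bar E(Z\sm K)\longrightarrow\Gamma(K),
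\]
the second of which is a map of presheaves.

Let a topological group $G$ act continuously on $W$ and on the given label bundle. Assume that it preserves $Z$ and $V$ and commutes with $\pi$ and $o$. We say that $G$ \emph{acts on the data}. For a trivial bundle, $V=\emptyset$ and either canonical $W$, one may take $G=\Homeo(Z)$, with the compact-open topology of the one-point compactification.

Equivariance of simplicial sets, and their Borel constructions, will refer to the simplicial group $\Sing G$. A simplex $g:\Delta^q\to G$ fixes the whisker and cone coordinates, and acts by
\[
(g\sigma)(u)=g(u)\sigma(u),\quad(g\phi)(u,w)=\phi(u,g(u)^{-1}w),\quad(gs)(u,w)=g(u)s(u,g(u)^{-1}w).
\]
These formulae show that $p$ and $\gamma$ are $G$-equivariant.

\begin{theorem}\label{scan}
If $X$ is path connected, then $\gamma:E(W,V)\to\Gamma_c(Z\sm V)$ is an equivalence.
\end{theorem}

\begin{proof}
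We begin with the map of presheaves. Let $\mathcal E^0\subset\mathcal E$ consist of the configurations of at most one bump, whose function does not depend on $w$. There is a commutative diagram
\[
\xymatrix{
\mathcal C^1\ar[d]&\mathcal E^0\ar[l]_p\ar[r]^\gamma\ar[d]&\mathcal T\ar[d]\\
\mathcal C&\mathcal E\ar[l]_p\ar[r]^\gamma&\Gamma,}
\]
in which
\[
\mathcal E^0(K)=\Sing\{(t,y)\in[0,1]\times Y:t>\tfrac12\text{ or }y\in N_{Z\sm K}\}\big/\Sing(0\times N_{Z\sm K}).
\]
The space in braces deformation retracts to $1\times Y$, so the upper map $p$ is an objectwise equivalence. So is the upper map $\gamma$. To see this, collapse the contractible subcomplexes given by $[0,1]\times N_{Z\sm K}$ in its source and by $T_K^-$ in its target. Both quotients receive compatible equivalences from $\Sing T_K^+/\Sing(T_K^+\cap T_K^-)$, the second by small simplices for the cover \eqref{cover}.

The outer vertical maps are local equivalences, by Theorem \ref{sheaf} and Lemma \ref{const}. The lower map $p$ is an objectwise equivalence by Proposition \ref{forget}. Hence $\gamma:\mathcal E\to\Gamma$ is a local equivalence. Its source and target are sheaves, by Theorem \ref{sheaf} and Lemma \ref{flex}, so it is an objectwise equivalence.

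Now let $A=Z\sm V$, and let $O\subset W$ be open with compact closure. Put $K=A\cap\overline O$ and $K'=K\sm O$. Let $\Gamma_O\subset\Gamma_c(A)$ consist of the germs which vanish near $A\sm O$. Extension by zero identifies $\Gamma_O$ with the fibre of $\Gamma(K)\to\Gamma(K')$. Scanning maps the left square below to the right one:
\[
\xymatrix{E(O,V)\ar[r]\ar[d]&\mathcal E(K)\ar[d]\\ E(O,O\cap Z)\ar[r]&\mathcal E(K')}
\qquad\qquad
\xymatrix{\Gamma_O\ar[r]\ar[d]&\Gamma(K)\ar[d]\\ {*}\ar[r]&\Gamma(K').}
\]
The right square is homotopy cartesian by Lemma \ref{flex}. Under $p$, the corner $E(O,O\cap Z)$ becomes a point and the left square becomes the sequence
\[
C(O\cap Z,V)\longrightarrow C(Z,Z\sm K)\longrightarrow C(Z,Z\sm K').
\]
Its first term equals $C(O\cap Z,Z\sm K)$, which is equivalent to $C(Z\sm K',Z\sm K)$ by excision. So the left square is homotopy cartesian by Theorem \ref{fibre}. As $\gamma$ is an equivalence on the other three corners, $E(O,V)\to\Gamma_O$ is an equivalence. The theorem follows on taking the directed union over $O$.
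\end{proof}

\section{Stable splittings}

We combine scanning with a power set map to prove the main theorem. We then describe the section spaces for manifolds, homology manifolds and some further examples.

\subsection{Equivariant splittings of section spaces}

Let $G$ act on the data, and put $D=\bigvee_{k\ge1}D^k(Z,V)$. We adapt the construction of \cite[Section 4.3]{MT} to our model.

Recall the functor $\Gamma^+$ of Barratt and Eccles \cite{BE}. For a pointed simplicial set $B$, a $q$-simplex of $\Gamma^+(B)$ is an isomorphism class of finite sets equipped with $q+1$ total orders and with labels in $B_q\sm *$. Operators act on the list of orders and on the labels, and discard the elements whose label becomes the base-point. If $B$ is $(n-1)$-connected with $n\ge1$, then the inclusion $B\to\Gamma^+(B)$ is $(2n-1)$-connected \cite{BE}. So the spectrum $\boldsymbol\Gamma^+(B)$ with $n$-th term $\Gamma^+(S^n\wedge B)$ receives a natural stable equivalence from $\Sigma^\infty B$.

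Let $\mathscr C$ be the simplicial set whose $q$-simplices are those of $C(Z,V)$, together with $q+1$ total orders on the set of particles. It is built by the pushouts \eqref{push} with $E\Sigma_k\times\Sing F_k^I$ in place of $\Sing F_k^I$. Hence $\mathscr C\to C(Z,V)$ is an equivalence on every stage of the filtration.

\begin{proposition}\label{power}
There is a $G$-equivariant map $\mu:\mathscr C\to\Gamma^+(D)$ whose adjoint $\Sigma^\infty\mathscr C\to\boldsymbol\Gamma^+(D)$ is a stable equivalence.
\end{proposition}

\begin{proof}
Send a configuration $c$ to the set of its non-empty subsets $b$, with $b$ labelled by its own class in $D^{|b|}$. Each order on $c$ induces an order on subsets, in which $b<b'$ if the largest element of their symmetric difference lies in $b'$. Under a simplicial operator, the label of $b$ becomes the base-point exactly when some particle of $b$ is discarded. The surviving subsets are thus the non-empty subsets of the new configuration, with the induced orders. So $\mu$ is simplicial. It is equivariant because the action preserves negligibility and transports the orders.

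Put $D^{\le k}=D^1\vee\dots\vee D^k$. The $k$-th stage $\mathscr C^k$ is sent into $\Gamma^+(D^{\le k})$, and we get a map of cofibre sequences of spectra
\[
\xymatrix{
\Sigma^\infty\mathscr C^{k-1}\ar[r]\ar[d]&\Sigma^\infty\mathscr C^k\ar[r]\ar[d]&\Sigma^\infty(\mathscr C^k/\mathscr C^{k-1})\ar[d]\\
\boldsymbol\Gamma^+(D^{\le k-1})\ar[r]&\boldsymbol\Gamma^+(D^{\le k})\ar[r]&\boldsymbol\Gamma^+(D^k).}
\]
On the right only the subset $b=c$ survives. So that map is induced by the equivalence $\mathscr C^k/\mathscr C^{k-1}\to D^k$, followed by $\Sigma^\infty D^k\to\boldsymbol\Gamma^+(D^k)$. The result follows by induction on $k$ and passage to the colimit.
\end{proof}

\begin{theorem}\label{main}
Let $Z$ be a locally compact Hausdorff space and $W$ an ambient space; if $Z$ is a metrisable ANR one may take $W=Z$. Let $V\subset Z$ be open, and let $\pi$ be a bundle over $Z$ with path connected, well-pointed fibre. Let $G$ be any topological group acting on the data. Then there are $G$-equivariant equivalences
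\[
\Gamma_c(Z\sm V)\xleftarrow{\ \gamma\ }E(W,V)\xrightarrow{\ p\ }C(Z,V)\longleftarrow\mathscr C
\]
and $G$-equivariant stable equivalences
\[
\Sigma^\infty\mathscr C\longrightarrow\boldsymbol\Gamma^+(D)\longleftarrow\Sigma^\infty\bigvee_{k\ge1}D^k(Z,V).
\]
In particular,
\[
\Sigma^\infty\bigl(EG_+\wedge_G\Gamma_c(Z\sm V)\bigr)\simeq\bigvee_{k\ge1}\Sigma^\infty\bigl(EG_+\wedge_GD^k(Z,V)\bigr).
\]
\end{theorem}

\begin{proof}
Combine Theorem \ref{scan} with Propositions \ref{forget} and \ref{power}. As in \cite{MT}, the maps are equivariant and are equivalences of the underlying objects. They therefore induce equivalences of homotopy orbits, and homotopy orbits commute with $\Sigma^\infty$ and with wedges.
\end{proof}

\subsection{Manifolds and homology manifolds}

In this subsection $W=Z$. The values of $\mathcal C$ and $\Gamma$ on a compact set are the colimits of their values on its compact neighbourhoods. Sheaves with this property correspond to sheaves of spaces on $Z$ in the usual sense \cite[Theorem 7.3.4.9]{HTT}, and their values on points are the stalks. If $Z$ is metrisable and of finite covering dimension, a map of such sheaves is an equivalence as soon as it is one on stalks \cite[Sections 7.2.1 and 7.2.3]{HTT}.

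\begin{proposition}\label{smooth}
Let $Z$ be a smooth manifold without boundary; $X$ need not be connected. There is a fibrewise map $\theta$ from $T$ to the fibrewise smash product of the compactified tangent bundle with the label bundle, which induces equivalences on compactly supported sections near any closed set. On finite subcomplexes of $C(Z,V)$ it identifies $\gamma$ with the classical scanning map.
\end{proposition}

\begin{proof}
Choose a complete Riemannian metric $d$ and a continuous function $\varepsilon>0$ below the injectivity radius. Choose continuously varying pointed identifications $P_{z,z'}$ of the label fibre at $z'$ with that at $z$, for $d(z,z')\le\varepsilon(z)$, with $P_{z,z}$ the identity. Write $\bar y$ for the label $y$ with the whisker collapsed. Regard a compactified tangent space as the unit disc modulo its boundary, and put
\[
\theta(z,ty)=\frac{\exp_z^{-1}(\pi y)}{(2t-1)\varepsilon(z)}\wedge P_{z,\pi y}(\bar y)\qquad\text{if }d(z,\pi y)<(2t-1)\varepsilon(z).
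\]
Send all other points to the base section. At a point of $T$ with $t=\frac12$ and $\pi y=z$, the label lies in the open set $N$, where $\bar y$ is the base-point. So $\theta$ is continuous.

On the fibre at $z$, viewed as a mapping cone by \eqref{cover}, $\theta$ is the usual collapse onto $S^n\wedge X$. It is therefore an equivalence. For both sheaves of sections the stalks are equivalent to the fibres, in the case of $T$ by Lemma \ref{const}. So $\theta$ induces an equivalence of sheaves. Compact supports are handled as in the last paragraph of the proof of Theorem \ref{scan}.

A finite subcomplex of $C(Z,V)$ lifts to $E(Z,V)$ by means of the functions
\[
\phi(u,w)=\chi(\sigma(u))\cdot\max\{0,\,1-d(w,\pi\sigma(u))/\delta\}.
\]
Here $\chi:Y\to[0,1]$ equals $1$ near $Y\sm N_V$ and vanishes on the finitely many negligible faces of the particles involved, and $\delta$ is small. On this lift $\theta\gamma$ collapses a small ball about each particle onto the tangent sphere, which is the classical construction.
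\end{proof}

\begin{remark}\label{recover}
Let $(Z,V)$ come from a compact smooth pair $(M,M_0)$ as in Remark \ref{classical}. For connected $X$, Proposition \ref{smooth} turns Theorem \ref{main} into the splitting of \cite[Theorem 4.8]{MT}. If $X$ is disconnected but $(M,M_0)$ is $0$-connected, the classical scanning map is still an equivalence \cite{Bod,Hes}, and hence so is $\gamma$. No other map in Theorem \ref{main} requires connectivity, so its conclusion holds in this case too. In both cases $G$ may be any group of homeomorphisms which preserves $V$ and acts on $\pi$.
\end{remark}

An \emph{ANR homology $n$-manifold} is a finite dimensional, locally compact, metrisable ANR with $H_*(Z,Z\sm z)\cong H_*(\mathbb R^n,\mathbb R^n\sm0)$ for all $z$. The next statement is a labelled form of the local constancy theorem of Land and Volpe \cite{LV}. We include a proof for our model.

\begin{proposition}
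If $Z$ is an ANR homology $n$-manifold with $n\ge2$ and $X$ is path connected, then the sheaf $\Gamma$ is locally constant with stalk $\Sigma^nX$.
\end{proposition}

\begin{proof}
Put $\tau(K)=\Sing Z/\Sing(Z\sm K)$. Let $O$ be a connected open neighbourhood of $z$ which is null-homotopic in $Z$. Since $H_1(O,O\sm z)=0$, the set $O\sm z$ is connected. By excision $\pi_1O\to\pi_1\tau(z)$ is onto, and this map factors through $\pi_1Z$. So $\tau(z)$ is simply connected, and hence equivalent to $S^n$.

An equivalence $S^n\to|\tau(z)|$ lifts to $|\tau(K)|$ for some compact neighbourhood $K$ of $z$. The sheaf of local homology groups $H_n(Z,Z\sm z')$ is locally constant, by Bredon's theorem \cite{Bre}. After shrinking $K$, the map $S^n\to|\tau(z')|$ is therefore an equivalence for all $z'\in K$. We may also assume that $\pi$ is trivial near $K$. Smashing with $X$ and using excision gives a map $\Sigma^nX\to|\mathcal C^1(K)|$ which becomes an equivalence at each $z'\in K$.

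Finally, $\mathcal C^1(z')=\mathcal C'(z')\simeq\mathcal C(z')$ by the proof of Theorem \ref{sheaf}. So over $K$ the constant sheaf $\Sigma^nX$ maps to $\mathcal C\simeq\Gamma$ by an equivalence on stalks.
\end{proof}

Locally constant sheaves on an ANR correspond to fibrations \cite[Appendix A]{HA}. For homology manifolds Theorem \ref{main} thus takes the classical form: it splits the compactly supported sections of a fibration with fibre $\Sigma^nX$.

\subsection{Further examples}

Here $\pi$ is trivial. We keep $X$ path connected except in the last example.

\begin{example}
Let $Z$ be a finite simplicial complex, and let $\st\alpha$ be the open star of a simplex $\alpha$. The space split by Theorem \ref{main} is a finite homotopy limit over the poset of simplices:
\[
\Gamma(Z)\simeq\holim_\alpha\ \bigl(Z/(Z\sm\st\alpha)\bigr)\wedge X.
\]
To see this, cover $Z$ by the closed barycentric stars of its vertices. Their non-empty intersections are the dual cones $K_\alpha$, so $\mathcal C(Z)\simeq\holim\mathcal C(K_\alpha)$ by Theorem \ref{sheaf}. Now $\st\alpha$ is an open cone about the barycentre of $\alpha$, in which $K_\alpha$ is compact and star-shaped. For $k\ge2$, dilation moves any compact family of $k$-point configurations in $\st\alpha$ until each has a point outside $K_\alpha$. By excision and \eqref{push}, $\mathcal C(K_\alpha)\simeq\mathcal C^1(K_\alpha)$. Lastly, $Z\sm K_\alpha$ retracts radially onto $Z\sm\st\alpha$. This case is close in spirit to \cite{AFT}.
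\end{example}

\begin{example}
Let $Z=W$ be the Hilbert cube. Its ordered configuration spaces are weakly contractible, so forgetting positions gives $\mathscr C\simeq\Gamma^+(\Sing X)$ for $V=\emptyset$. By \cite{BE} and Theorem \ref{main}, the space of sections of $T\to Z$ is equivalent to $\Omega^\infty\Sigma^\infty X$. Yet every fibre of $T$ is weakly contractible, because $Z\sm z$ is. So in the generality of Theorem \ref{scan}, equivalences cannot be detected on stalks. Compare \cite[Counterexample 6.5.4.8]{HTT}.
\end{example}

\begin{example}
One cannot always take $W=Z$. Let $Z=\{0\}\cup\{1/n:n\ge1\}$ and $X=S^1$, and form $T$ over $Z$ itself. As $x$ runs round $S^1$, the sections $z\mapsto1\cdot(z,x)$ form a loop which is essential in every fibre $T_z\simeq S^1$. A loop in the image of $\gamma$ involves particles over only finitely many points. At any other $z$ it lies in the contractible set $T_z^-$. So $\gamma$ would not be an equivalence.
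\end{example}

\begin{example}\label{tripod}
Connectivity of $X$ cannot be traded for that of $(Z,V)$. Let $Z=W$ consist of three rays issuing from a vertex $v$, let $V$ be the open third ray, and let $X=S^0$. The fibre $T_v$ is equivalent to a graph $\Theta$ with two vertices and one edge for each ray. The space $\Gamma_c(Z\sm V)$ is the homotopy fibre of the map $\Theta\to S^1\times S^1$ given by collapsing onto the first two edges. So every commutator in $\pi_1\Theta$ lifts to it.

A based loop of configurations gives the edge path in $\Theta$ which records the successive passages of particles through $v$. At no stage have more particles left the first ray than have entered it, and this property survives reduction of the edge path. A reduced commutator which begins by removing a particle from the first ray is therefore not realised. Thus $\gamma$ is not onto on fundamental groups.
\end{example}

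\begin{thebibliography}{CMT78}

\bibitem[AF15]{AF} D. Ayala and J. Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015), 1045--1084.

\bibitem[AFT17]{AFT} D. Ayala, J. Francis and H. L. Tanaka, \emph{Factorization homology of stratified spaces}, Selecta Math. \textbf{23} (2017), 293--362.

\bibitem[Ban17]{Ban} L. Bandklayder, \emph{Stable splitting of mapping spaces via nonabelian Poincar\'e duality}, arXiv:1705.03090.

\bibitem[BE74]{BE} M. G. Barratt and P. J. Eccles, \emph{$\Gamma^+$-structures. I}, Topology \textbf{13} (1974), 25--45.

\bibitem[BK72]{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem[BM88]{BM} C.-F. B\"odigheimer and I. Madsen, \emph{Homotopy quotients of mapping spaces and their stable splitting}, Quart. J. Math. Oxford \textbf{39} (1988), 401--409.

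\bibitem[B\"od87]{Bod} C.-F. B\"odigheimer, \emph{Stable splittings of mapping spaces}, Lecture Notes in Math., vol. 1286, Springer, 1987, pp. 174--187.

\bibitem[Bre69]{Bre} G. E. Bredon, \emph{Wilder manifolds are locally orientable}, Proc. Nat. Acad. Sci. U.S.A. \textbf{63} (1969), 1079--1081.

\bibitem[CMT78]{CMT} F. R. Cohen, J. P. May and L. R. Taylor, \emph{Splitting of certain spaces $CX$}, Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 465--496.

\bibitem[Dro71]{Dro} E. Dror, \emph{A generalization of the Whitehead theorem}, Lecture Notes in Math., vol. 249, Springer, 1971, pp. 13--22.

\bibitem[DW81]{DW} R. J. Daverman and J. J. Walsh, \emph{A ghastly generalized $n$-manifold}, Illinois J. Math. \textbf{25} (1981), 555--576.

\bibitem[Hes92]{Hes} L. Hesselholt, \emph{A homotopy theoretical derivation of $Q\operatorname{Map}(K,-)_+$}, Math. Scand. \textbf{70} (1992), 193--203.

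\bibitem[HMR75]{HMR} P. Hilton, G. Mislin and J. Roitberg, \emph{Localization of nilpotent groups and spaces}, North-Holland, 1975.

\bibitem[Hu65]{Hu} S.-T. Hu, \emph{Theory of retracts}, Wayne State University Press, 1965.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies, vol. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017, available from the author's web page.

\bibitem[LV26]{LV} M. Land and M. Volpe, \emph{Homology manifolds via six functor formalisms}, arXiv:2607.00236.

\bibitem[May72]{May} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math., vol. 271, Springer, 1972.

\bibitem[McD75]{McD} D. McDuff, \emph{Configuration spaces of positive and negative particles}, Topology \textbf{14} (1975), 91--107.

\bibitem[MT13]{MT} R. Manthorpe and U. Tillmann, \emph{Tubular configurations: equivariant scanning and splitting}, arXiv:1307.5669.

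\bibitem[Pet20]{Pet} D. Petersen, \emph{Cohomology of generalized configuration spaces}, Compos. Math. \textbf{156} (2020), 251--298.

\bibitem[Sal01]{Sal} P. Salvatore, \emph{Configuration spaces with summable labels}, Progr. Math., vol. 196, Birkh\"auser, 2001, pp. 375--395.

\bibitem[Seg73]{Seg} G. Segal, \emph{Configuration-spaces and iterated loop-spaces}, Invent. Math. \textbf{21} (1973), 213--221.

\bibitem[Sna74]{Sna} V. P. Snaith, \emph{A stable decomposition of $\Omega^nS^nX$}, J. London Math. Soc. (2) \textbf{7} (1974), 577--583.

\end{thebibliography}
\end{document}
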